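\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}

\begin{document}
\title[The number of positively pinched manifolds]
{On the number of positively pinched manifolds and the Bazaikin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
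\maketitle

How many manifolds carry a metric of positive sectional curvature is an
old question. Call a closed Riemannian manifold {\it $\delta$-pinched}
if $0<\delta\le\sec\le1$. By Cheeger's theorem \cite{Ch}, the
$\delta$-pinched $n$-manifolds of volume at least $v$ fall into
finitely many diffeomorphism types, and in even dimensions
Klingenberg's injectivity radius estimate makes the volume bound
superfluous. In dimensions $7$ and $13$ the number of simply connected
types is unbounded as $v\to0$, if $\delta$ is small. This is due to the
Eschenburg spaces \cite{Es} and to the Bazaikin spaces \cite{Ba}
$$
\B_q=\diag(z^{q_0},\dots,z^{q_5})\backslash\SU(6)/\Sp(3);
$$
see \cite{Pu} for their pinching.

Many new examples have appeared recently, among them
$\Sph^2\times\Sph^2$ \cite{BH}, $\Sph^3\times\Sph^3$ \cite{GFL} and
$\Sph^{15}\times\Sph^{15}$ \cite{Wu}, and the Klingenberg--Sakai
conjecture has been disproved \cite{ACH}. One may thus suspect that the
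classical families are only a negligible part of what exists. We show
that in their own dimensions, for pinched metrics and $b_2\le1$, they
already have the largest possible rate of growth.

Let $N^{\rm diff}_n(\delta,v)$ and $N^{\rm top}_n(\delta,v)$ be the
numbers of diffeomorphism and homeomorphism types of simply connected
$\delta$-pinched $n$-manifolds with $b_2\le1$ and volume at least $v$.

\begin{main}\label{A}
Let $\delta>0$ be sufficiently small. For every $\e>0$ there are
$c,C>0$ such that, for all small $v$,
\begin{align*}
c\,v^{-4+\e}&\le N^{\rm top}_{7}(\delta,v)\le
N^{\rm diff}_{7}(\delta,v)\le C\,v^{-4},\\
c\,v^{-5+\e}&\le N^{\rm top}_{13}(\delta,v)\le
N^{\rm diff}_{13}(\delta,v)\le C\,v^{-5}.
\end{align*}
The lower bounds are attained by Eschenburg and Bazaikin spaces. In
dimension $13$ one can take any $\delta<1/37$.
\end{main}

No symmetry is assumed here. The upper bounds hold for all $\delta>0$,
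and in every odd dimension $n\ge11$ we obtain the bound
$Cv^{-b-\lceil n/4\rceil}$ when $b_2\le b$.

In dimension $13$ we can also describe the typical manifold. Following
Florit and Ziller \cite{FZ}, a {\it homological Bazaikin space} is a
closed simply connected $13$-manifold whose cohomology ring has the
form of that of a Bazaikin space; see Section 1. The invariants they
computed for $\B_q$ are the order $s$ of $H^6$, the Pontryagin classes
$p_1,p_2$, and the linking form $lk$. Every positively curved Bazaikin
space has an isometric action of $T^4$, and we prove a converse.

\begin{main}\label{B}
Let $M$ be a homological Bazaikin space with positive sectional
curvature and an effective isometric action of $T^4$. Then there is a
Bazaikin space $\B_q$ with the same invariants $s$, $p_1$, $p_2$ and
$\pm lk$ as $M$. Up to an isomorphism of tori, the actions on $M$ and
on $\B_q$ have the same isotropy groups and isotropy weights.
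\end{main}

\begin{maincor}\label{C}
Let $\delta<1/37$. There are $v^{-5+o(1)}$ diffeomorphism types of
$\delta$-pinched homological Bazaikin spaces of volume at least $v$.
All but $O(v^{-4})$ of them have the invariants $s$, $p_1$, $p_2$ and
$\pm lk$ of a Bazaikin space.
\end{maincor}

On the basis of a computer search, it was suggested in \cite{FZ} that
the positively curved Bazaikin spaces are pairwise non-homeomorphic. The
topological classification has since been studied by Fang and Shen
\cite{FS}. How often the invariants coincide is a separate, arithmetic
question, and the lower bound in Theorem~\ref{A} comes from answering
it up to a factor $X^\e$.

\begin{main}\label{D}
The number of positively curved Bazaikin spaces with $s\le X$, counted
by their parameters $q$, has order of magnitude $X^{5/3}$. For every
$\e>0$, all but $o(X^{5/3})$ of them are homeomorphic to at most $X^\e$
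Bazaikin spaces. In particular they represent $X^{5/3+o(1)}$
homeomorphism types.
\end{main}

We point out what is not proved. Theorem~\ref{B} identifies the
invariants of $M$, not its diffeomorphism type, and does not assert
that $q$ satisfies the known condition for positive curvature.
Theorem~\ref{D} does not decide the exact statement suggested in
\cite{FZ}. Nor do we obtain an obstruction separating positive from
non-negative curvature.

The upper bound is a quantitative form of the method of Petrunin and
Tuschmann \cite{PT} and of Fang and Rong \cite{FR}, combined with the
symmetry rank theorems of Grove and Searle \cite{GS} and of Wilking
\cite{Wi}. The arithmetic input for the lower bound is Wooley's cubic
case of Vinogradov's mean value theorem \cite{Wo}; see also \cite{BDG}.
Theorem~\ref{B} treats the first rank not covered by \cite{Wi} in
dimension $13$. Its proof uses Wilking's idea of reading an isotropy
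representation as a binary code, and then studies the graph formed by
the smallest orbits, in the spirit of \cite{GW}.

Section 1 collects the results we quote. The upper bound is proved in
Section 2, Theorems~\ref{A} and \ref{D} in Section 3, and
Theorem~\ref{B} and Corollary~\ref{C} in Section 4.

\section{Preliminaries}

Both families are circle quotients of a fixed manifold with a torus
action. The maximal torus of $\SU(6)$, divided by $\pm{\rm Id}$, is a
torus $\hT_0$ of rank $5$ acting effectively on $E_0=\SU(6)/\Sp(3)$. An
element has a fixed point if and only if it is conjugate into $\Sp(3)$.
Hence the union of the isotropy groups is the union of the $15$ subtori
$\{t_it_j=t_kt_l=t_mt_n=1\}$, which have codimension two.

Write a circle in $\hT_0$ as $\diag(z^{q_0},\dots,z^{q_5})$, with $q$
primitive and $\sum q_i=0$. If some $q_i$ is even, then $z=-1$ is a
non-trivial element with a fixed point. By \cite[Section 1]{FZ}, the
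circle therefore acts freely if and only if all $q_i$ are odd and
$\gcd(q_i+q_j,q_k+q_l)=2$ for distinct $i,j,k,l$. So the free circle
quotients are exactly the Bazaikin spaces. One calls $\B_q$
{\it positively curved} if, up to order and sign,
\begin{equation}\label{pos}
-q_2<q_1\le q_2\le q_3\le q_4\le q_5.
\end{equation}
The Berger space is given by $q=(-5,1,1,1,1,1)$.

The non-zero cohomology groups of a homological Bazaikin space $M$ are
$H^i=\Z$ for $i=0,2,4,9,11,13$ and $H^6=H^8=\Z_s$. If $u$ generates
$H^2$, then $u^i$ generates $H^{2i}$ for $i\le4$. The circle bundle $E$
with Euler class $u$ has the integral cohomology of
$\Sph^5\times\Sph^9$. If its two generators transgress to $m_3u^3$ and
$m_5u^5$ in the fibration $E\to M\to B_{S^1}$, then
\begin{equation}\label{trans}
s=|m_3|,\qquad lk=\pm m_5^{-1}\in\Z_s;
\end{equation}
see \cite[Section 2]{FZ}. Let $\sigma_i$ be the elementary symmetric
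polynomials. By \cite[Theorem B]{FZ}, the integers
\begin{equation}\label{inv}
8s=|\sigma_3(q)|,\qquad 2p_1=\|q\|^2
\end{equation}
are homeomorphism invariants of $\B_q$.

Similarly, the torus $(T^2\times T^2)/\Z_3$ acts on $\SU(3)$ by left
and right multiplication. The union of the isotropy groups consists of
the six subtori $\{(\tau t,t)\}$, $\tau\in S_3$, again of codimension
two. The free circle quotients are the Eschenburg spaces
$\mathcal E_{k,l}$. We only need those with $k,l\in\Z^3$ and
$\sum k_i=\sum l_i=0$. For them $H^2=\Z u$, the group $H^4$ is
generated by $u^2$ and has odd order $r$, and
\begin{equation}\label{esch}
r=|\sigma_2(k)-\sigma_2(l)|,\qquad p_1=-6\sigma_2(k)\in\Z_r
\end{equation}
are homeomorphism invariants; see \cite{CEZ}.

We will use the following facts on a closed positively curved manifold
$M^n$. All actions are isometric.
\begin{itemize}
\item[(P1)] A torus acting on $M$ has an orbit of dimension at most
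one. If $n=2m-1$ and $T^m$ acts effectively, then $M$ is diffeomorphic
to a sphere or a lens space (\cite{GS}).
\item[(P2)] If $M$ is simply connected, $n\ge11$ is odd, and a torus of
rank at least $n/4+1$ acts effectively, then $M$ is a homotopy sphere
(\cite[Theorem 2]{Wi}).
\item[(P3)] The inclusion of a closed totally geodesic submanifold of
codimension $k$ is $(n-2k+1)$-connected. Two connected such
submanifolds, with codimensions $k_1+k_2<n$, have non-empty connected
intersection (\cite[Theorem 2.1]{Wi}).
\end{itemize}

Finally, we need the structure of collapse with bounded curvature. Let
$Y$ be a closed Riemannian $\SO(n)$-manifold. We say that an oriented
Riemannian $n$-manifold $(M,g)$, with oriented frame bundle $F$, has
{\it type} $(Y,j,C)$ if the following hold.
\begin{itemize}
\item[$a)$] The torus $T^j$ acts freely on $F$ and commutes with
$\SO(n)$. The induced action on $M$ is effective and preserves some
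metric of positive curvature.
\item[$b)$] $F$ has a $T^j$-invariant metric of volume at least
$\vol(M,g)/C$.
\item[$c)$] The orbits of $T^j$ are the fibers of an
$\SO(n)$-equivariant submersion $f\colon F\to Y$ with
$|df|,|\nabla df|\le C$, and with $|df(Z)|\ge|Z|/C$ for $Z$ orthogonal
to the fibers.
\end{itemize}

\begin{thm}[\cite{Fu,CFG,Ro}]\label{collapse}
Every sequence of simply connected $\delta$-pinched $n$-manifolds has a
subsequence whose members have a common type $(Y,j,C)$, with $j\ge0$.
\end{thm}

Here $Y$ is the limit of the frame bundles of smoothed metrics, and $f$
and the invariant metric are those of \cite[Sections 2--4]{CFG}. That
the fibers are torus orbits when $M$ is simply connected, and that the
invariant metric on $M$ nearly keeps the curvature bounds, is shown in
\cite{Ro}. See also the accounts in \cite{PT,FR}.

\section{The upper bound}

In this section and the next, $c$ and $C$ denote positive constants
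which may change from line to line.

\begin{prop}\label{upper}
Fix $n\ge3$, $\delta>0$ and integers $b,d\ge0$. Consider the simply
connected $\delta$-pinched $n$-manifolds with $b_2\le b$ which admit no
positively curved metric with an effective isometric action of
$T^{d+1}$. For $0<v\le1$, those of volume at least $v$ fall into at
most $Cv^{-b-d}$ diffeomorphism types.
\end{prop}

\begin{proof}
There are only countably many closed $\SO(n)$-manifolds up to
equivariant diffeomorphism, and changing the metric on $Y$ only changes
the constant in the type. List them as $Y_1,Y_2,\dots$, with fixed
metrics. By Theorem~\ref{collapse}, there is an $m$ such that every
simply connected $\delta$-pinched $n$-manifold has a type $(Y_i,j,m)$
with $i\le m$: otherwise a sequence of counterexamples, one for each
$m$, would have no subsequence of a common type. Since
$j=\dim F-\dim Y_i$, it suffices to count the manifolds of one type
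$(Y,j,C)$. By $a)$ and our assumption, $j\le d$.

We first encode $M$ by a sublattice of a fixed lattice. Set $G=\SO(n)$
and $T=T^j$, and let $\Lambda\subset\mathfrak t$ be the integral
lattice. The Borel construction gives a principal $T$-bundle
$F_G\to Y_G$ with $F_G\simeq M$. Thus $Y_G$ is simply connected, and
the homotopy sequence reads
$$
0\to H_2(M)\to H_2(Y_G)\overset{e}{\longrightarrow}\Lambda\to0,
$$
where $e\in H^2(Y_G,\Lambda)={\rm Hom}(H_2(Y_G),\Lambda)$ is the
equivariant Euler class. Let $L$ be $H_2(Y_G)$ modulo torsion, and let
$K\subset L$ be the kernel of $e$. It is a primitive sublattice of rank
$b_2(M)$, and $L$ has rank $b_2(M)+j\le b+d$.

The lattice $K$ determines $e$ up to an automorphism of $T$. The class
$e$ in turn determines the $G$-equivariant principal $T$-bundle
$F\to Y$ by \cite{LMS}. This also holds smoothly, since an equivariant
isomorphism of line bundles can be approximated by a smooth one and
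averaged. Hence $K$ determines $M=F/G$ up to diffeomorphism.

We now bound the covolume of $K$. Let $V$ be the Killing field on $F$
given by $\xi\in\mathfrak t$, and let $Z,Z'$ be horizontal unit
vectors. Differentiating $df(V)=0$ and using $c)$, we obtain
$$
|\langle\nabla_VV,Z\rangle|\le C|V|^2,\qquad
|\langle\nabla_ZV,Z'\rangle|\le C|V|.
$$
As $Z|V|^2=-2\langle\nabla_VV,Z\rangle$, the first inequality shows
that $\log|V|$ descends to a $C$-Lipschitz function on $Y$. So the
inner products which the points of $F$ induce on $\mathfrak t$ are
uniformly equivalent. Fix one of them. Integration over the fibers and
$b)$ give
$$
\covol(\Lambda)\ge c\vol(F)\ge cv.
$$

By the second inequality, the curvature form of the horizontal
distribution is a $\mathfrak t$-valued $2$-form on $Y$ of norm at most
$C$. Since $H^i(B_G,\R)=0$ for $0<i<4$, we have
$L\otimes\R=H_2(Y,\R)$, and $e$ is given by integrating this form. For
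a fixed Euclidean norm on $L\otimes\R$, the map $e$ therefore has norm
at most $C$. It maps $L/K$ isomorphically onto $\Lambda$, so that
$$
cv\le\covol(\Lambda)\le C^j\covol(L/K)=C^j\,\frac{\covol(L)}{\covol(K)}.
$$
Thus $\covol(K)\le C/v$.

A lattice of rank $k$ has $O(H^k)$ primitive sublattices of covolume at
most $H\ge1$. This is clear for sublattices of rank at most one, and is
a theorem of Schmidt \cite{Sc} in general. The claim follows.
\end{proof}

There are finitely many homotopy spheres in each dimension $n\ge5$. So
(P1), (P2) and Proposition~\ref{upper} show that the simply connected
$\delta$-pinched $n$-manifolds with $b_2\le b$ and volume at least $v$
fall into at most
\begin{equation}\label{general}
Cv^{-b-3}\quad(n=7),\qquad
Cv^{-b-\lceil n/4\rceil}\quad(n\ge11\text{ odd})
\end{equation}
diffeomorphism types.

\section{Counting homeomorphism types}

It is well known that nearby circles give quotients with nearly the
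same pinching; cf.\ \cite{Es,Pu}. We need in addition that a positive
proportion of these circles act freely.

\begin{lem}\label{sieve}
Let a torus of rank $k$, with integral lattice $\Lambda$, act
isometrically on a closed manifold $E$. Assume that the union of the
isotropy groups is a finite union of subtori $T_\alpha$ of codimension
two. Let $\xi_0\in\Lambda$ be primitive and generate a free circle
action whose quotient has $\delta<\sec<1$.

Then for every sufficiently narrow open cone $U$ around $\xi_0$ there
is $c>0$ with the following property. For large $N$, at least $cN^k$
primitive vectors $\xi\in U\cap(\xi_0+3\Lambda)$ with $|\xi|\le N$
generate a free circle action whose quotient is $\delta$-pinched and
has volume at least $c/N$.
\end{lem}

\begin{proof}
Let $V$ be the Killing field of $\xi$. By O'Neill's formula, the
curvature of the quotient on the plane given by orthonormal
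$Z,Z'\perp V$ is
$$
\sec_E(Z,Z')+3\langle\nabla_ZV,Z'\rangle^2/|V|^2.
$$
This depends continuously on the plane and on the direction of $\xi$,
which gives the pinching for narrow $U$. The orbits have length at most
$C|\xi|$, which gives the volume bound.

Let $\ell_\alpha,\ell'_\alpha$ be a basis for the integral linear forms
vanishing on the Lie algebra of $T_\alpha$. Then $\xi$ is primitive and
generates a free action if and only if
$\gcd(\ell_\alpha(\xi),\ell'_\alpha(\xi))=1$ for all $\alpha$. Let $W$
be the product of the primes up to some $P\ge3$. There are
$(c_U+o(1))(N/W)^k$ vectors $\xi\in U\cap(\xi_0+W\Lambda)$ with
$|\xi|\le N$, where $c_U>0$ does not depend on $P$. For these vectors
no prime $p\le P$ divides one of the greatest common divisors.

Discard the $O(N^{k-2})$ vectors with
$\ell_\alpha(\xi)=\ell'_\alpha(\xi)=0$ for some $\alpha$. Then only
primes $p\le CN$ can occur. Since $\ell_\alpha,\ell'_\alpha$ are part
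of a basis of $\Lambda^*$, the number of vectors excluded by these
primes is at most
$$
C\sum_{P<p\le CN}\Big(\frac NW\Big)^{k-2}\Big(\frac N{Wp}+1\Big)^2
\le\frac CP\Big(\frac NW\Big)^k+O(N^{k-1}),
$$
with $C$ independent of $P$. It remains to choose $P$ large.
\end{proof}

\begin{lem}\label{pairs}
The number of pairs $(q,q')$ with $\|q\|\le N$ and $\B_q$ homeomorphic
to $\B_{q'}$ is $O(N^{5+\e})$ for every $\e>0$.
\end{lem}

\begin{proof}
Since $\sum q_i=0$, we have $\sum q_i^3=3\sigma_3(q)$. After possibly
replacing $q'$ by $-q'$, it follows from \eqref{inv} that
$(x,y)=(q,q')$ solves
\begin{equation}\label{vino}
\sum_{i=0}^5x_i^m=\sum_{i=0}^5y_i^m,\qquad m=1,2,3.
\end{equation}
This system is invariant under adding the same integer $h$ to all
twelve variables. Taking $N<h\le2N$, each pair yields about $N$
solutions with entries in $[1,3N]$. Different pairs yield different
solutions, because $6h=\sum x_i$. By \cite{Wo}, the system \eqref{vino}
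has $O(N^{6+\e})$ solutions in this range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The upper bounds are the case $b=1$ of \eqref{general}.

Let $n=13$ and $\delta<1/37$. By \cite{Pu}, the Berger space has an
$\SU(5)$-invariant metric with $\delta<\sec<1$. An invariant connection
lifts it to a metric on $E_0$ which is invariant under $\SU(5)$ and the
principal circle, and hence under $\hT_0$. Lemma~\ref{sieve} gives
$cN^5$ vectors $q$ with $\|q\|\le N$ for which $\B_q$ has a
$\delta$-pinched metric of volume at least $c/N$. By the
Cauchy--Schwarz inequality and Lemma~\ref{pairs}, they represent at
least
$$
\frac{(cN^5)^2}{CN^{5+\e}}=c'N^{5-\e}
$$
homeomorphism types. Now take $N=c/v$.

For $n=7$ we apply Lemma~\ref{sieve} to Eschenburg's metric on $\SU(3)$
and the circle $k=0$, $l=(1,1,-2)$, whose quotient is positively curved
\cite{Es}. We obtain $cN^4$ spaces $\mathcal E_{k,l}$, and the
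congruence modulo $3\Lambda$ ensures that $k,l\in\Z^3$ with
$\sum k_i=\sum l_i=0$. If $U$ is narrow, then
$12|\sigma_2(k)|<r=\sigma_2(k)-\sigma_2(l)$. By \eqref{esch}, the
homeomorphism type then determines the integers $\sigma_2(k)$ and
$\sigma_2(l)$. The form $-\sigma_2(k)=k_1^2+k_1k_2+k_2^2$ represents
each integer of size $O(N^2)$ only $O(N^\e)$ times. So there are at
least $cN^{4-2\e}$ homeomorphism types.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Assume \eqref{pos} and set $a=q_3+q_4+q_5$. By \cite[Section 2]{FZ},
$$
8s=(q_1+q_2)^2a+(q_1+q_2)(a^2+q_1q_2)+(q_3+q_4)(q_4+q_5)(q_3+q_5).
$$
All three terms are positive, and hence $8s\ge q_4q_5^2$. For given
$q_5$, there are thus at most $C\min(q_5,X/q_5^2)^4$ vectors $q$ with
$s\le X$. Summing over $q_5$, there are $O(X^{5/3})$ in all, and only
$O(X^{5/3-7\eta})$ with $q_5>X^{1/3+\eta}$. Conversely, the $cN^5$
vectors in the previous proof lie in a narrow cone around
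$(-5,1,1,1,1,1)$. So they satisfy \eqref{pos} up to order, and
$s\le CN^3$. This proves the first claim.

If $q_5\le X^{1/3+\eta}$, then $\|q\|\le CX^{1/3+\eta}$, and
Lemma~\ref{pairs} bounds the number of homeomorphic pairs by
$O(X^{5/3+6\eta})$. At most $O(X^{5/3+6\eta-\e})$ of these $q$ can then
have more than $X^\e$ partners. Taking $\eta=\e/13$ finishes the proof.
\end{proof}

\section{Torus actions on homological Bazaikin spaces}

Throughout this section, $M$ is as in Theorem~\ref{B} and $T=T^4$. We
determine first the isotropy representations, then the way in which
they fit together, and finally the invariants.

The fixed point components of an element of $T$ are totally geodesic
and $T$-invariant, and they have even codimension since $T$ preserves
the orientation.

\begin{lem}\label{seven}
A fixed point component $N$ of a non-trivial element of $T$ has
dimension at most $7$. If it has dimension $7$, then it is fixed by a
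circle in $T$.
\end{lem}

\begin{proof}
If $\dim N=9$, then $N\to M$ is $6$-connected by (P3). So $N$ is simply
connected with $b_4=1$ and $b_5=0$, contradicting Poincar\'e duality.
If $\dim N=11$, we obtain in the same way $b_4=1$ and $b_7=0$. If
$\dim N=7$, then $N\to M$ is $2$-connected and $b_2(N)>0$. By (P1), the
action of $T$ on $N$ cannot have finite kernel.
\end{proof}

We call a $7$-dimensional component as in Lemma~\ref{seven} a
{\it face}, and an orbit of dimension at most one a {\it vertex}. By
(P1), every closed invariant totally geodesic submanifold contains a
vertex.

\begin{lem}\label{local}
Every vertex is a circle, and its isotropy group is a $3$-torus $H$.
The lattice of $H$ is generated by four vectors with
$\xi_1+\xi_2+\xi_3+\xi_4=0$. Up to sign, the weights are the six
primitive forms $w_{ab}$ which vanish on $\xi_a$ and $\xi_b$.

Moreover, every isotropy group of $T$ is connected and contained in
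that of a vertex.
\end{lem}

\begin{proof}
Let $x$ lie on a vertex, and let $H$ be the identity component of its
isotropy group, so that $\dim H\ge3$. Under $H$, the tangent space at
$x$ splits into a trivial line and six planes. By Lemma~\ref{seven},
\begin{equation}\label{three}
\text{\it a non-trivial element of $H$ is trivial on at most three of
the planes.}
\end{equation}
The elements of order at most two thus form a binary code of length $6$
and minimum distance at least $3$. The Hamming bound
$7\cdot2^{\dim H}\le2^6$ gives $\dim H=3$.

Reduce the weights modulo $2$. By \eqref{three}, each $2$-dimensional
subspace of $\Z_2^3$ contains at most three of them. If two weights lay
in a common line, then one of the three $2$-dimensional subspaces
through it would contain two more. So the weights are six distinct
non-zero vectors. Four $2$-dimensional subspaces miss the seventh. Each
of them contains three weights, and each weight lies in exactly two of
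them. We number these subspaces, and write $w_{ab}$ for the weight
common to the $a$-th and the $b$-th.

The $a$-th subspace corresponds to an involution which fixes a face
through $x$. This face is fixed by a circle, necessarily contained in
$H$. Let $\xi_a$ be its primitive generator. Then $w_{ab}(\xi_a)=0$,
and \eqref{three} forces $w_{bc}(\xi_a)=\pm1$ for $b,c\ne a$. Hence
$\xi_1,\xi_2,\xi_3$ and $w_{23},w_{13},w_{12}$ are, up to sign, dual
bases of the lattice and its dual, and $\xi_4=\pm\xi_1\pm\xi_2\pm\xi_3$.
We choose the signs of the $\xi_a$ so that their sum is zero. Then
\begin{equation}\label{model}
H=(S^1)^4/\Delta S^1,\quad\text{with weights }\ t_c/t_d,\quad
1\le c<d\le4.
\end{equation}

An element $g$ of the full isotropy group commutes with $H$, and so
rotates each of the six planes. After multiplying by an element of $H$,
it is trivial on the planes of $w_{12},w_{13},w_{23}$, and it also
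fixes the direction of the orbit. If $g\ne1$, then Lemma~\ref{seven}
gives a circle in $H$ on which these three weights vanish, which is
impossible. So the isotropy group is $H$.

Finally, let $K$ be the isotropy group of any point $y$, and let $N$ be
the component of its fixed point set through $y$. Then $K$ is the
kernel of the action of $T$ on $N$. Looking at a vertex in $N$, we see
that $K$ is the common kernel of some of the weights in \eqref{model}.
Any such group is connected.
\end{proof}

Let $\pi\colon E\to M$ be the circle bundle whose Euler class generates
$H^2(M)$. Since $M$ is simply connected, the action lifts \cite{HY}. We
obtain an action of a torus $\hT$ of rank $5$ on $E$, containing the
principal circle $S$, with $\hT/S=T$. Its isotropy groups project
isomorphically onto those of $T$. For a vertex $V$, the set
$\pi^{-1}(V)$ is a single orbit, and we denote its isotropy group by
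$H_V$. Let $\Lambda$ be the lattice of $\hT$, and let
$R=H^*(B_{\hT},\Z)$ be the ring of integral polynomials on $\Lambda$.

\begin{lem}\label{equiv}
One has $H^*_{\hT}(E,\Z)=R/(f_3,f_5)$, where $f_3$ and $f_5$ are the
transgressions of the generators of $H^5(E)$ and $H^9(E)$. The
restriction
$$
\rho\colon H^*_{\hT}(E,\Z)\to\bigoplus_VH^*(B_{H_V},\Z)
$$
is injective. There are exactly $15$ vertices, and the lattices of the
groups $H_V$ generate $\Lambda$.
\end{lem}

\begin{proof}
Let $\F$ be a field and $R_\F=R\otimes\F$. All isotropy groups are
connected of dimension at most $3$, and of dimension at most $2$ away
from the vertices. By induction over equivariant cells,
$H^*_{\hT}(E,\F)$ is therefore a finitely generated $R_\F$-module of
Krull dimension at most $3$. For the same reason, the kernel and
cokernel of the restriction $\rho_\F$ have dimension at most $2$.

In the spectral sequence of the Borel fibration, both generators of the
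exterior algebra $H^*(E)$ are transgressive for reasons of degree. The
image of $R_\F$ in $H^*_{\hT}(E,\F)$ is $R_\F/(f_3,f_5)$. As this has
dimension at most $3$, the sequence $f_3,f_5$ is regular, and hence
$H^*_{\hT}(E,\F)=R_\F/(f_3,f_5)$. This holds for every $\F$. So
$R/(f_3)$ and $R/(f_3,f_5)$ are torsion free, and the same computation
applies over $\Z$.

A complete intersection has no non-zero submodule of smaller dimension.
Thus $\rho_\F$ is injective, and hence so is $\rho$. Comparing the
leading terms of the Hilbert polynomials shows that there are
$3\cdot5$ vertices. Finally, injectivity in cohomological degree two
says that no non-zero homomorphism $\Lambda\to\Z_p$ vanishes on the
lattices of all $H_V$. Since this is true for each prime $p$, these
lattices generate $\Lambda$.
\end{proof}

We now determine how the vertices lie on the faces. By \eqref{model},
each vertex lies on exactly four faces, namely those fixed by the
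circles of $\xi_1,\dots,\xi_4$.

\begin{lem}\label{design}
There are ten faces. They can be labelled by the edges of the complete
graph $K_5$ so that the quadruples of faces through a vertex are
exactly the fifteen $4$-cycles.
\end{lem}

\begin{proof}
By (P3), two distinct faces $a,b$ have a non-empty connected
intersection, which we denote by $ab$. It contains a vertex, and so has
dimension $3$ by Lemma~\ref{local}. On it $T$ acts with cohomogeneity
one. Since $ab$ has finite fundamental group and the isotropy groups
are connected, the orbit space is an interval whose end points are
circle orbits. Thus each pair of faces has exactly two vertices in
common. If there are $m$ faces, it follows that
$2\binom m2=6\cdot15$, that is, $m=10$.

Let $V$ be a vertex with faces $a,b,c,d$, and choose signs with
$\xi_a+\xi_b+\xi_c+\xi_d=0$. The circle generated by $\xi_a+\xi_b$
fixes a $5$-dimensional component $P$ through $V$, which contains $ab$
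and $cd$. Let $V'$ be the second vertex of $ab$, with faces $a,b,e,f$.
At $V'$, the weights $w_{ae},w_{af},w_{be},w_{bf}$ take the values
$\pm1$ on $\xi_a+\xi_b$. Since $\dim P=5$, the weight $w_{ef}$ must
vanish on it, and so $ef\subset P$. Similarly, at the second vertex
$V''$ of $cd$, the manifold $P$ contains, besides $cd$, only the
intersection of the two other faces through $V''$.

Apply (P3) inside $P$. The intersection of $ab$ and $cd$ is connected,
hence equal to $V$, and therefore $ef\ne cd$. Furthermore $ef$ and $cd$
have a common vertex. This is not $V$, because at $V$ the only
intersections of two faces contained in $P$ are $ab$ and $cd$. So it is
$V''$, and the faces through $V''$ are $c,d,e,f$. We conclude that
\begin{equation}\label{triples}
\begin{gathered}
\text{\it the pairs of faces are partitioned into triples }
\{ab,cd,ef\},\\
\text{\it and any two pairs in a triple are the faces of a vertex.}
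\end{gathered}
\end{equation}

Let $\iota_a\in\Z_2^4\subset T$ be the involution fixing the face $a$,
written additively. The ten involutions are distinct, since any two
faces share a vertex. The sum $\iota_a+\iota_b$ is the same for the
three pairs of a triple. Let $\gamma_0,\dots,\gamma_5$ be the other six
elements of $\Z_2^4$. For $\sigma\ne0$, let $n_\sigma\le3$ be the
number of pairs of these with sum $\sigma$. Among the eight cosets of
$\{0,\sigma\}$, exactly $6-n_\sigma$ contain some $\gamma_i$. So there
are $2+n_\sigma$ pairs of faces with sum $\sigma$. By \eqref{triples}
this number is divisible by $3$, and hence $n_\sigma=1$.

It follows that no sum of two or four distinct $\gamma_i$ vanishes. As
there are $32$ even subsets of $\{0,\dots,5\}$ and only $16$ possible
sums, the sum of all six must vanish. The element
$\gamma_i+\gamma_j+\gamma_k$ therefore depends only on the splitting
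$ijk|lmn$. It is different for different splittings, and it is not one
of the $\gamma$'s. So the ten faces correspond to the ten splittings.

The triple with sum $\gamma_i+\gamma_j$ consists of the three pairs
$\{ikl|jmn,\ jkl|imn\}$. Two of these pairs make up the four splittings
which separate each pair of a partition $ij|lm|kn$. By \eqref{triples},
the $15$ vertices correspond in this way to the $15$ partitions into
pairs. Finally, label the splitting $0jk|ilm$ by the edge $jk$ of
$K_5$. The partition $0i|jk|lm$ then gives the $4$-cycle $jl,lk,km,mj$.
\end{proof}

The circle fixing a face acts with constant weight on the fibers of $E$
over it. It therefore has a unique lift to a circle in $\hT$ which
fixes the preimage of the face. From now on $\xi_{jk}\in\Lambda$
denotes a generator of this lift for the face $jk$, with $j,k\in\Z_5$.
By Lemma~\ref{local}, the four vectors of a $4$-cycle satisfy a
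relation with coefficients $\pm1$, and they generate the lattice of the
corresponding group $H_V$.

\begin{lem}\label{rigid}
For a suitable choice of signs, the vectors $x_i=\xi_{i,i+1}$,
$i\in\Z_5$, are a basis of $\Lambda$, and the other five,
$y_i=\xi_{i-1,i+2}$, are given by
$$
y_i=x_i-x_{i-1}-x_{i+1}.
$$
\end{lem}

\begin{proof}
After choosing the sign of $y_i$, the $4$-cycle $(i-1,i,i+1,i+2)$ gives
$$
y_i=x_i+\alpha_ix_{i-1}+\beta_ix_{i+1},\qquad\alpha_i,\beta_i=\pm1.
$$
By Lemma~\ref{equiv} the $x_i$ thus generate $\Lambda$, and so are a
basis.

The $4$-cycle $(i-1,i+2,i+3,i)$ shows that $y_i$ and $y_{i+1}$ are
proportional modulo $x_{i-1}$ and $x_{i+2}$. This means
$\alpha_{i+1}=\beta_i$. Changing the signs of $x_i$ and $y_i$ changes
those of $\beta_{i-1}$ and $\beta_i$. As $5$ is odd, we can arrange
that all $\beta_i$ have the same value $\beta$.

The $4$-cycle $(1,3,0,2)$ gives a relation between $y_4,y_1,y_3$ and
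$x_1$. In view of the coefficients of $x_0$ and $x_2$, it must read
$y_1-y_3-y_4=\pm x_1$. But
$$
y_1-y_3-y_4=x_1-(1+\beta)(x_3+x_4),
$$
and hence $\beta=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The preceding lemmas apply to $M$, and also to the Berger space, with
the action of $\hT_0$ on $E_0=\SU(6)/\Sp(3)$. By Lemmas~\ref{design}
and \ref{rigid}, there is an isomorphism $\hT\to\hT_0$ which matches
the ten vectors $\pm\xi_{jk}$ and the fifteen quadruples. We use it to
identify the two tori. It matches the groups $H_V$ and, by
Lemma~\ref{local}, their weights. It therefore matches all isotropy
groups, these being the common kernels of sets of weights.

In particular the circle $S$, which acts freely on $E$, acts freely on
$E_0$. So $E_0/S$ is a Bazaikin space $\B_q$, and the action of $\hT/S$
on it has the same isotropy groups and weights as the one on $M$.

By Lemma~\ref{equiv}, the ideal $(f_3,f_5)$ consists of the polynomials
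which vanish on the Lie algebras of all $H_V$. It is hence the same for
$E$ and $E_0$. It determines $f_3$ up to sign, and $f_5$ up to sign and
multiples of $f_3$. Let $\xi$ be the generator of $S$. The restriction
$H^*_{\hT}(E)\to H^*_S(E)=H^*(M)$ sends a homogeneous polynomial $f$ of
degree $i$ to $f(\xi)u^i$. By naturality, the integers in \eqref{trans}
are $m_3=f_3(\xi)$ and $m_5=f_5(\xi)$. So $M$ and $\B_q$ have the same
$s$ and $\pm lk$.

The equivariant Pontryagin class of $\pi^*TM$ restricts to
$\prod(1+w_{ab}^2)$ at each vertex, and the same is true for $\B_q$.
Since $\rho$ is injective, the two classes are the same element of
$R/(f_3,f_5)$. Evaluating at $\xi$ shows that $M$ and $\B_q$ have the
same $p_1$ and $p_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The first claim follows from Theorem~\ref{A}, since the lower bound
there is attained by Bazaikin spaces. By Theorem~\ref{B}, a homological
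Bazaikin space whose invariants are not those of any $\B_q$ has no
positively curved metric with an effective isometric action of $T^4$.
Proposition~\ref{upper}, with $b=1$ and $d=3$, bounds the number of
these by $Cv^{-4}$.
\end{proof}

\end{document}
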